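\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FP}{\mathit{FP}}
\newcommand{\FN}{\mathit{FN}}
\newcommand{\hFP}{\widehat{\FP}}
\newcommand{\hFN}{\widehat{\FN}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\expit}{expit}

\begin{document}

\title[Selection bias and imperfect testing]{A short proof of the corrected error decomposition for case counts under selection bias and imperfect testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prevalence estimates from case counts depend on who is tested and on how often the test is wrong. The main result of Dempsey (2023) writes the error of the misclassification-corrected estimator as Meng's selection error times an adjustment for imperfect testing. We show that this formula is false as printed, and we prove the correct one in a few lines: the error is Meng's selection error, with no adjustment, plus noise of mean zero. The proof corrects each test result before averaging. It allows any selection mechanism and treats the unweighted, inverse-probability weighted and doubly robust estimators at once. The same device gives a single proof of Dempsey's two asymptotic lemmas, whose rate also needs amending. We then recompute the effective sample sizes for Indiana's COVID-19 testing data, which remain small.
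\end{abstract}

\maketitle

\section{Introduction}

During the COVID-19 pandemic, the share of positive tests was widely read as a measure of prevalence. The people tested were not a random sample, however, and some of their results were wrong. \citet{Dempsey2023}, cited below as [D] with the numbering of the arXiv version, studies the two problems together. Its main result, [D, (3.1)], states that once the positivity rate is corrected for false positives and false negatives, its error equals the selection error of \citet{Meng2018} multiplied by a factor $D_M$. The effective sample sizes and reproduction number biases in [D] are computed from this formula.

Our first aim is to derive that error as simply as possible. The argument in [D] builds an infinite sequence of estimators, passes to the limit, and converts a second correlation coefficient into Meng's. It is then repeated with weights and again with forecasts (Appendices C.1, C.3, D and E there). We use one substitution and one covariance. The resulting identity, Theorem~\ref{thm:main}, covers all three cases, and its whole proof is Appendix~\ref{app:main}. It shows that the correct factor is $1$.

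Our second aim is to carry this over to estimated weights and error rates, which are the subject of [D, Lemmas 4.1 and 4.2]. Theorem~\ref{thm:asymp} treats both lemmas together and uses no general theory of estimating equations.

\begin{remark}[Scope]
We do not prove the statements of [D] as printed, because they are false (Propositions~\ref{prop:false} and~\ref{prop:rate}). The corrected decomposition holds in the full generality of the original, for the same estimators and the same testing model. The asymptotic lemmas need a different rate and two further conditions, which are given in Section~\ref{sec:compare}.
\end{remark}

\subsection{Related work}

For perfect tests, Theorem~\ref{thm:main} is the identity of \citet{Meng2018}, whose doubly robust form appears in \citet{Meng2022}. The covariance step goes back to \citet{Hartley1954}; we prove it again because it takes one line. \citet{Reinhart2021} stress that the identity does not apply directly to mismeasured responses.

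The correction for misclassification is that of \citet{Levy1970} and \citet{Rogan1978}. Applying such a correction to each respondent separately is familiar from the literature on randomized response begun by \citet{Warner1965}. The closest result to ours is due to \citet{Ge2023}, who separate sampling variance from misclassification variance under simple random sampling from a finite population. None of these ingredients is new. Our contribution is to combine them so as to replace the derivations in [D] and correct their conclusion. We know of no earlier correction.

Theorem~\ref{thm:asymp} follows \citet{Chen2020}, who treat one time point and a perfectly measured outcome. Its validation terms are those of \citet{Rogan1978}; see also \citet{Rosin2021}. The concavity argument in its proof is standard for generalized linear models \citep{Fahrmeir1985}.

\section{Testing model and estimators}

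\subsection{Population and tests}

Individuals $j=1,\dots,N$ have fixed infection statuses $Y_j\in\{0,1\}$. For arrays $u,u'$ indexed by $j$, we write $\bar u$, $\sigma_u$, $\Cov(u,u')$ and $\rho_{u,u'}$ for the population mean, standard deviation, covariance and correlation, all with divisor $N$. A correlation with a constant array is taken to be zero. The target is the prevalence $\bar Y$.

Let $I_j$ indicate that $j$ is tested, and put $n=\sum_jI_j\ge1$ and $f=n/N$. Each individual has a weight $w_j>0$ and a real-valued forecast $m_j$. The arrays $I,w,m$ may be random and may depend on $Y$ in any way. We write $\F$ for the information they contain.

A test returns $Y_j^\star\in\{0,1\}$. Its false positive and false negative rates satisfy $\kappa:=1-\FP-\FN\ne0$, and for every tested individual
\begin{equation}\label{eq:test}
\pr(Y_j^\star\ne Y_j\mid\F)=
\begin{cases}\FP,&Y_j=0,\\ \FN,&Y_j=1.\end{cases}
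\end{equation}
This is the model of [D], whose Appendices C.3 and D apply the same two rates within the selected and the weighted sample.

\subsection{Three estimators in one}

Put $a_j=I_jw_j$ and let $\av u=\sum_ja_ju_j/\sum_ja_j$ be the weighted sample mean. Define the \emph{corrected result} and its error by
\[
\tilde Y_j=\frac{Y_j^\star-\FP}{\kappa},\qquad \varepsilon_j=\tilde Y_j-Y_j .
\]
We study
\[
\hat\mu=\bar m+\av{\tilde Y-m},
\]
which is the doubly robust estimator of [D]. When $m\equiv0$ it is the inverse-probability weighted (IPW) estimator. When the weights are also constant it is the corrected positivity rate $\tilde y_n=(\av{Y^\star}-\FP)/\kappa$.

\section{Analysis of the error}

\subsection{The decomposition}

Let $CV_W$ be the standard deviation (with divisor $n$) of the weights of the tested individuals, divided by their mean.

\begin{theorem}[Error decomposition]\label{thm:main}
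For every sample and every set of test results,
\begin{equation}\label{eq:main}
\hat\mu-\bar Y=
\underbrace{\rho_{a,Y-m}\times\sqrt{\frac{1-f+CV_W^2}{f}}\times\sigma_{Y-m}}_{\text{selection error }B}
\;+\;\av\varepsilon .
\end{equation}
Under \eqref{eq:test}, $E[\av\varepsilon\mid\F]=0$. If the test results are also uncorrelated given $\F$, then
\[
\var(\av\varepsilon\mid\F)=\frac{\sum_ja_j^2v_j}{(\sum_ja_j)^2},
\qquad
v_j=\frac{Y_j\FN(1-\FN)+(1-Y_j)\FP(1-\FP)}{\kappa^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. Given the sample, selection determines the bias and test accuracy determines the variance.

\subsection{The printed adjustment}

Let $f_1$ and $f_0$ be the fractions of infected and uninfected individuals who are tested, and put $\Delta=f_1-f_0$, so that $f=f_0+\Delta\bar Y$. For $\tilde y_n$ the selection error is $B=\rho_{I,Y}\sqrt{(1-f)/f}\,\sigma_Y$. Formula [D, (3.1)] gives the error of $\tilde y_n$ as $B\times D_M$, where
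\begin{equation}\label{eq:DM}
D_M=\frac1\kappa\left[1-\Delta\,\frac{\bar Y}{1-\bar Y}\,
\frac{\FP(1-\bar Y)+\FN\,\bar Y}{f}\right].
\end{equation}
This product does not involve the test results, so it cannot always equal the realized error. One might read it as the mean error, or as the error when mistakes occur in exactly their expected proportions. Both readings fail.

\begin{proposition}\label{prop:false}
\textup{(i)} There is a population and a sample for which the error of $\tilde y_n$ is $1/4$ under both readings, while $B\times D_M=3/8$. The same example contradicts the weighted and doubly robust formulas \textup{[D, (4.4) and (4.6)]}.

\textup{(ii)} If $0<\bar Y\le1/2$, $f_0>0$ and $0<\FP+\FN<1$, then $D_M>1$. In this range $B\times D_M$ overstates the magnitude of the bias whenever $\Delta\ne0$.
\end{proposition}

Appendix~\ref{app:false} gives the proof. Appendix~\ref{app:slip} traces the discrepancy to two miscalculated covariances.

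\subsection{Effective sample size}

For fixed $n<N$ and conditionally uncorrelated results, squaring \eqref{eq:main} gives
\begin{equation}\label{eq:mse}
E(\tilde y_n-\bar Y)^2=\frac{1-f}{f}\,\sigma_Y^2\,E[\rho_{I,Y}^2]+\frac{E\av v}{n}.
\end{equation}
Suppose $0<\bar Y<1$. The effective sample size $n_{\rm eff}$ is found by equating \eqref{eq:mse} with $\frac{N-n_{\rm eff}}{N-1}\,\sigma_Y^2/n_{\rm eff}$, the variance under simple random sampling with perfect tests. If $n_{\rm eff}\ge1$, it follows that
\[
n_{\rm eff}\le\frac{\sigma_Y^2}{E(\tilde y_n-\bar Y)^2}\le\frac f{1-f}\times\frac1{E[\rho_{I,Y}^2]} .
\]
This replaces the bound of [D, Appendix C.4].

\section{Estimated propensities and error rates}

\subsection{Time-varying propensities}

Now let data be collected at times $l=1,\dots,L$, one of which is the target time. We omit the subscript $l$ at that time. Individual $j$ has a testing indicator $I_{jl}$, fixed covariates $X_{jl}\in\mathbb R^p$ and a fixed forecast $m_{jl}\in[0,1]$. A probability survey at time $l$ gives $j$ a weight $d_{jl}\ge0$, which is zero outside the survey and has $Ed_{jl}=1$.

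Let $\pi(x;\theta)=\expit(x^\top\theta)$, and let $k_l\ge0$ be kernel weights normalized to sum to one. The smoothed pseudo-likelihood of [D] has gradient
\[
U(\theta)=\frac1N\sum_{l,j}k_l\{I_{jl}-d_{jl}\,\pi(X_{jl};\theta)\}X_{jl}.
\]
Let $\hat\theta$ solve $U(\theta)=0$ and take $w_j=1/\pi(X_j;\hat\theta)$. Let $\hFP$ and $\hFN$ be binomial proportions from validation samples of sizes $n_{\FP}$ and $n_{\FN}$, and put $\hat\kappa=1-\hFP-\hFN$. The estimator is
\begin{equation}\label{eq:feasible}
\hat\mu^\dagger=\frac{\av{Y^\star}-\hFP}{\hat\kappa}-\av m+\hat m,
\qquad
\hat m=\frac{\sum_{l,j}k'_ld_{jl}m_{jl}}{\sum_{l,j}k'_ld_{jl}},
\end{equation}
where the $k'_l\ge0$ also sum to one. Both $k'=k$ and a point mass at the target time occur in [D]. The IPW estimator is the case $m\equiv0$.

\subsection{Asymptotics}

Let $N\to\infty$, with $p$ and $\FP,\FN\in(0,1)$ fixed. The number of times and the kernel may vary with $N$. For positive constants $c$ and $C$, and with $\pi_{jl}=\pi(X_{jl};\theta_0)$, we assume the following.
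\begin{itemize}
\item[(A1)] The testing indicators at any one time are independent. At the target time $EI_j=\pi_j\ge c$, and the test results are independent of each other and of the indicators, with error rates $\FP$ and $\FN$.
\item[(A2)] For every $l$, $N^{-1}\sum_j\|X_{jl}\|^3\le C$. All eigenvalues of
\[
H=\frac1N\sum_{l,j}k_l\pi_{jl}(1-\pi_{jl})X_{jl}X_{jl}^\top
\]
are at least $c$.
\item[(A3)] Uniformly in $l$, the entries of $N^{-1}\sum_jd_{jl}u_{jl}$ have variance $O(N^{-1})$ when $u_{jl}$ is $1$, $m_{jl}$ or $\pi_{jl}X_{jl}$. They have variance $o(1)$ when $u_{jl}=\pi_{jl}(1-\pi_{jl})X_{jl}X_{jl}^\top$.
\item[(A4)] The sizes $n_{\FP},n_{\FN}$ tend to infinity, and the smoothing bias
\[
\beta=\|EU(\theta_0)\|+\Big|\sum_lk'_l\bar m_l-\bar m\Big|
\]
satisfies $\beta\,(1+\max_j\|X_j\|)\to0$.
\end{itemize}
Conditions (A1)--(A3) are explicit versions of the regularity conditions that [D] takes from \citet{Chen2020}. For bounded covariates, the condition on $\beta$ says only that $\beta\to0$, which is the purpose of the smoothness assumptions in [D]. Independence across times is not required.

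Define
\[
r_j=Y_j-m_j-(\bar Y-\bar m),\qquad g=\frac1N\sum_j(1-\pi_j)r_jX_j ,
\]
and put $s=N^{-1/2}+\beta$ and $s_*=s+n_{\FP}^{-1/2}+n_{\FN}^{-1/2}$.

\begin{theorem}[IPW and doubly robust expansion]\label{thm:asymp}
Under \textup{(A1)--(A4)}, the estimator $\hat\mu^\dagger$ is well defined with probability tending to one, and
$\hat\mu^\dagger-\bar Y=\Lambda+o_p(s_*)=O_p(s_*)$, where
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda={}&\frac1N\sum_j\frac{I_j(r_j+\varepsilon_j)}{\pi_j}-g^\top H^{-1}U(\theta_0)
+\frac1N\sum_{l,j}k'_ld_{jl}(m_{jl}-\bar m)\\
&+\frac{\bar Y(\hFN-\FN)-(1-\bar Y)(\hFP-\FP)}{\kappa}.
\end{split}
\end{equation}
The asymptotic variance $\var(\Lambda)$ is the first diagonal entry of the sandwich matrix of the estimating equations for $\hat\mu^\dagger$.
\end{theorem}

Appendix~\ref{app:asymp} proves the expansion, and Appendix~\ref{app:sandwich} writes out the equations and identifies the sandwich. As in [D, Appendix F], asymptotic variance means the variance of the linear term. The estimator itself has no finite-sample variance, since independent validation samples give $\hat\kappa=0$ with positive probability.

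\subsection{The printed rate}\label{sec:compare}

In [D, Lemmas 4.1 and 4.2] the rate is $\bar n^{-1/2}$, and $\bar n$ is defined in two ways. Here $n$ denotes the nominal sample size per time, which is of order $N$.

In [D, Appendix F], $\bar n$ is $n$ times the sum of the normalized kernel weights, so $\bar n=n$. With this definition Theorem~\ref{thm:asymp} gives the rate and asymptotic variance of both lemmas, provided that
\[
\beta=O(n^{-1/2})\qquad\text{and}\qquad \min(n_{\FP},n_{\FN})\ge cn .
\]
These conditions are not stated in [D]. They control the mean of $\Lambda$ and its last term.

The statements of the lemmas use the unnormalized kernel weights instead, whose sum is assumed to diverge. That rate is too fast, because smoothing brings in covariates from other times but no further test results.

\begin{proposition}\label{prop:rate}
There is a sequence of designs satisfying \textup{(A1)--(A4)}, with $m\equiv0$, $\beta=0$ and any validation sizes $n_{\FP},n_{\FN}\ge N$, for which $\hat\mu^\dagger-\bar Y$ is not $o_p(n^{-1/2})$. In particular it is not $O_p(\bar n^{-1/2})$ if $\bar n/n\to\infty$.
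\end{proposition}

The example is in Appendix~\ref{app:rate}.

\section{Effective sample sizes in Indiana}

We return to the three scenarios of [D, Section 3.1], with $N=6.732\times10^6$, $\bar Y=0.0181$ and $\FP=0.024$. Treating $M=f_1/f_0$ as fixed, the prevalence among those tested is $\av Y=M\bar Y/\{1+(M-1)\bar Y\}$, and $B=\av Y-\bar Y$. Table~\ref{tab:indiana} evaluates the two terms of \eqref{eq:mse}.

\begin{table}[ht]
\centering
\begin{tabular}{ccc|cc|cc}
$f$&$M$&$\FN$&$B^2$&$\av v/n$&$n_{\rm eff}$&Value in [D]\\ \hline
0.003&1.5&0.13&$7.76\times10^{-5}$&$1.79\times10^{-6}$&224&168\\
0.010&1.2&0.13&$1.25\times10^{-5}$&$5.26\times10^{-7}$&1360&1025\\
0.010&1.2&0.20&$1.25\times10^{-5}$&$6.51\times10^{-7}$&1347&863
\end{tabular}
\medskip
\caption{Squared selection error, testing variance and effective sample size.}
\label{tab:indiana}
\end{table}

Tens of thousands of self-selected tests are still worth only a modest random sample, as [D] concludes. A known loss of sensitivity, however, matters much less than was reported. Raising $\FN$ from $0.13$ to $0.20$ lowers $n_{\rm eff}$ by about $1\%$, against $16\%$ in [D].

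\section{Discussion}

The misclassification correction is affine, so it commutes with every weighted mean. Applying it first turns an imperfect test into an unbiased measurement, after which only selection remains to be analyzed. Two limits of this argument should be kept in mind.

\subsection*{Uncorrected positivity rates}
Since $\av{Y^\star}=\FP+\kappa\tilde y_n$, the raw positivity rate has conditional bias $\kappa B+\FP(1-\bar Y)-\FN\,\bar Y$. The warning in [D] that testing errors can enlarge, shrink or reverse a selection bias is therefore valid for the raw rate.

\subsection*{Error rates that depend on selection}
If sensitivity differs between those who seek a test and those in the validation study, then \eqref{eq:test} fails. Identity \eqref{eq:main} still holds, but $\av\varepsilon$ need not have mean zero. Its mean then depends on the error rates among those tested, which \eqref{eq:DM} does not involve.

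\appendix

\section{Technical details}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put $u=Y-m$. Substituting $\tilde Y=Y+\varepsilon$ gives $\hat\mu-\bar Y=\av u-\bar u+\av\varepsilon$. Now
\[
\av u-\bar u=\frac{\overline{au}-\bar a\,\bar u}{\bar a}=\rho_{a,u}\,\frac{\sigma_a}{\bar a}\,\sigma_u,
\qquad
\frac{\sigma_a^2}{\bar a^2}=\frac{N\sum_ja_j^2}{(\sum_ja_j)^2}-1=\frac{1+CV_W^2}{f}-1,
\]
which is \eqref{eq:main}. By \eqref{eq:test}, given $\F$ each observed $Y_j^\star$ is Bernoulli with mean $\FP+\kappa Y_j$, so $\varepsilon_j$ has mean $0$ and variance $v_j$. The $a_j$ are fixed given $\F$, and the mean and variance of $\av\varepsilon$ follow. \qed

\subsection{Proof of Proposition~\ref{prop:false}}\label{app:false}

(i) Take $16$ infected and $16$ uninfected individuals, and $\FP=\FN=1/4$. Test a fixed set of $12$ infected and $4$ uninfected individuals. Then $\bar Y=f=\Delta=\kappa=1/2$ and $B=3/4-1/2=1/4$. The number of positive results is $9+1=10$ on average, and it is exactly $10$ if a quarter of each group is misclassified. Under either reading the error is
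\[
\frac{10/16-1/4}{1/2}-\frac12=\frac14 .
\]
The bracket in \eqref{eq:DM} equals $3/4$, so $D_M=3/2$ and $B\times D_M=3/8$. With constant weights and $m\equiv0$, formula [D, (4.4)] also gives $3/8$. Formula [D, (4.6)], which omits the factor $1/\kappa$, gives $3/16$.

(ii) Since $\Delta\bar Y=f-f_0$,
\[
\kappa(D_M-1)=\FP+\FN-\Big(1-\frac{f_0}f\Big)\Big(\FP+\FN\,\frac{\bar Y}{1-\bar Y}\Big).
\]
In the product on the right, the first factor is less than $1$ and the second lies in $(0,\FP+\FN]$. Hence $D_M>1$. The conditional bias is $B=\Cov(I,Y)/f=\Delta\bar Y(1-\bar Y)/f$, which is nonzero when $\Delta\ne0$. \qed

\subsection{Source of the discrepancy}\label{app:slip}

In the notation of [D], $P_jZ_j=Y_j^\star-Y_j$, and the bracket in \eqref{eq:DM} arises as $1+\Cov(I,PZ)/\Cov(I,Y)$. Appendix C.3 there evaluates the denominator as $(1-\bar Y)f$ and the numerator as $-\Delta\bar Y\{\FP(1-\bar Y)+\FN\,\bar Y\}$. The denominator is in fact
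\[
\Cov(I,Y)=f_1\bar Y-f\bar Y=\Delta\bar Y(1-\bar Y).
\]
Since $P_jZ_j$ has mean $\FP-(\FP+\FN)Y_j$, the numerator averages to $-(\FP+\FN)\Cov(I,Y)$. With these values the bracket equals $\kappa$, so the route taken in [D] also leads to $D_M=1$.

\section{Asymptotic derivations}

\subsection{The expansion in Theorem~\ref{thm:asymp}}\label{app:asymp}

The standard deviation of a convex combination is at most the largest standard deviation of its terms. Variance bounds that hold uniformly in $l$ therefore pass to averages with weights $k_l$ or $k'_l$.

\medskip
\emph{Step 1: the propensity parameter.} By (A1)--(A3) and Chebyshev's inequality, $U_0:=U(\theta_0)=O_p(s)$. The negative Jacobian of $U$ is
\[
\hat H(\theta)=\frac1N\sum_{l,j}k_ld_{jl}\expit'(X_{jl}^\top\theta)X_{jl}X_{jl}^\top .
\]
By (A3), $\hat H(\theta_0)=H+o_p(1)$. Since $|\expit''|\le1$, the map $\hat H$ is Lipschitz with constant $N^{-1}\sum_{l,j}k_ld_{jl}\|X_{jl}\|^3$, which has mean at most $C$ and so is $O_p(1)$. Put $R=2\|U_0\|/c+1/N$. Then $R=O_p(s)=o_p(1)$, and uniformly over $\|\delta\|\le R$,
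\begin{equation}\label{eq:score}
U(\theta_0+\delta)=U_0-H\delta+o_p(1)\|\delta\|.
\end{equation}
On the sphere $\|\delta\|=R$ this gives $\delta^\top U(\theta_0+\delta)\le-\{c/2-o_p(1)\}R^2$. With probability tending to one, the pseudo-likelihood therefore attains its maximum over the ball at an interior point, which is a root of $U$. This root is unique, because $\hat H$ is positive definite everywhere once it is so at $\theta_0$. By \eqref{eq:score},
\[
\hat\delta:=\hat\theta-\theta_0=H^{-1}U_0+o_p(s)=O_p(s).
\]

\emph{Step 2: the weighted means.} By (A2), $\max_j\|X_j\|\le(CN)^{1/3}$. Together with (A4), this gives $\max_j|X_j^\top\hat\delta|=o_p(1)$. We have $w_j=1+(\pi_j^{-1}-1)\exp(-X_j^\top\hat\delta)$, and $|e^{-x}-1+x|\le x^2$ for $|x|\le1$. Hence, for any uniformly bounded array $u$,
\[
\frac1N\sum_jI_jw_ju_j=\frac1N\sum_j\frac{I_ju_j}{\pi_j}
-\Big\{\frac1N\sum_jI_j(\pi_j^{-1}-1)u_jX_j\Big\}^{\!\top}\hat\delta+O_p(s^2).
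\]
For $u\equiv1$ the right side is $1+O_p(s)$. For $u=r+\varepsilon$, the two averages on the right have independent summands, variances $O(N^{-1})$, and means $\bar r=0$ and $g=O(1)$ respectively. Dividing the second case by the first gives
\begin{equation}\label{eq:wmean}
\av{r+\varepsilon}=\frac1N\sum_j\frac{I_j(r_j+\varepsilon_j)}{\pi_j}-g^\top H^{-1}U_0+o_p(s)=O_p(s).
\end{equation}
The third term of \eqref{eq:Lambda} is $O_p(s)$ by (A3) and the definition of $\beta$. Dividing it by $N^{-1}\sum_{l,j}k'_ld_{jl}=1+o_p(1)$ gives exactly $\hat m-\bar m$, so the two differ by $o_p(s)$.

\medskip
\emph{Step 3: the error rates.} Substituting $\av{Y^\star}=\FP+\kappa\av{\tilde Y}$ in \eqref{eq:feasible} gives the identity
\[
\hat\mu^\dagger-\bar Y=\av{r+\varepsilon}+(\hat m-\bar m)
+\frac{\av{\tilde Y}(\hFN-\FN)-(1-\av{\tilde Y})(\hFP-\FP)}{\hat\kappa}.
\]
Step 2 deals with the first two terms. Both $\hFP-\FP$ and $\hFN-\FN$ are $O_p(s_*)$, so $\hat\kappa=\kappa+o_p(1)$. Applying \eqref{eq:wmean} with $m\equiv0$ shows that $\av{\tilde Y}=\bar Y+o_p(1)$. The last term is therefore $O_p(s_*)$ and differs from the last term of \eqref{eq:Lambda} by $o_p(s_*)$. \qed

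\subsection{The sandwich form}\label{app:sandwich}

Take parameters $(\mu,\theta,\FP,\FN,\gamma)$, where $\mu$ and $\gamma$ have true values $\bar Y$ and $\bar m$. The estimates $(\hat\mu^\dagger,\hat\theta,\hFP,\hFN,\hat m)$ solve $\Phi=0$, where
\begin{gather*}
\Phi_1=\frac1N\sum_jI_j\,\frac{Y_j^\star-\FP-(1-\FP-\FN)(\mu+m_j-\gamma)}{\pi(X_j;\theta)},\qquad \Phi_2=U(\theta),\\
\Phi_3=\frac{\hFP-\FP}{\FP(1-\FP)},\qquad
\Phi_4=\frac{\hFN-\FN}{\FN(1-\FN)},\qquad
\Phi_5=\frac1N\sum_{l,j}k'_ld_{jl}(m_{jl}-\gamma).
\end{gather*}
For $m\equiv0$ and $\gamma=0$ these are the equations of [D, Lemma 4.1]. In [D, Lemma 4.2] the ratio $\hat m$ is placed in the first equation with an extra factor $1/N$. We give it its own equation, so that the root is the doubly robust estimator \eqref{eq:feasible}.

Evaluate everything at the true parameters, and let $J$ be minus the expected Jacobian of $\Phi$. The last four rows of $Jz=\Phi$ read
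\[
Hz_2=U_0,\qquad z_3=\hFP-\FP,\qquad z_4=\hFN-\FN,\qquad z_5=\Phi_5 .
\]
The first row reads
\[
\kappa z_1+\kappa g^\top z_2+(1-\bar Y)z_3-\bar Yz_4-\kappa z_5=\frac\kappa N\sum_j\frac{I_j(r_j+\varepsilon_j)}{\pi_j}.
\]
Thus $z_1=\Lambda$, and $\var(\Lambda)$ is the first diagonal entry of $J^{-1}\var(\Phi)J^{-\top}$. \qed

\subsection{Proof of Proposition~\ref{prop:rate}}\label{app:rate}

Let $N$ be even, $\bar Y=1/2$, $X_{jl}\equiv1$ and $m\equiv0$. Let each $I_{jl}$ be Bernoulli$(1/2)$, and let each survey be a simple random sample of size $n=N/2$. Take the indicators, test results, surveys and validation samples to be independent. Then (A1)--(A4) hold with $\theta_0=0$, $H=1/4$ and $\beta=0$. Also $g=0$ and $s_*=O(N^{-1/2})$. Theorem~\ref{thm:asymp} gives
\[
\sqrt N(\hat\mu^\dagger-\bar Y)=S+T+o_p(1),\qquad S=\frac2{\sqrt N}\sum_jI_j(r_j+\varepsilon_j),
\]
where $T$ depends only on the validation samples. By the central limit theorem for bounded independent summands, the distribution function of $S$ converges uniformly to that of a centered normal law with variance $1/4+2\bar v$. This law has density at most $2/\sqrt{2\pi}<1$. Since $S$ and $T$ are independent,
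\[
\pr(|S+T|\le1/4)\le\sup_x\pr(|S-x|\le1/4)\le1/2+o(1).
\]
Hence $\sqrt N(\hat\mu^\dagger-\bar Y)$ does not tend to zero in probability. \qed

\end{document}
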